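\documentclass[a4paper,10pt]{amsart}
\usepackage{amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rmq}[theorem]{Remark}
\newtheorem{exmp}[theorem]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\im}{im}
\def\ddim{{\mathbf{dim}\,}}
\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\CC{{\mathcal C}}
\def\<{\langle}
\def\>{\rangle}

\begin{document}
\title[Generic cluster characters of wild quivers]{Growth and positivity of generic cluster characters of wild quivers}
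\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the generic cluster characters $X_{nd}$ along a ray of dimension vectors of an arbitrary acyclic quiver. We prove that either $X_{nd}=X_d^n$, or the largest coefficient of $X_{nd}$ has logarithm of order $n^2$ for infinitely many $n$. In the second case the generating series is differentially transcendental, so that no analogue of the Chebyshev recurrence exists. We also prove that positivity fails on the ray of every wild Schur root. If the root is not perpendicular to an exceptional representation, we determine exactly which large multiples have non-negative coefficients. The answer is a parity condition.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $Q$ be an acyclic quiver. The Caldero-Chapoton map \cite{CC,CK} attaches to a representation $M$ of $Q$ a Laurent polynomial $X_M$ whose coefficients are Euler characteristics of quiver Grassmannians of $M$. Rigid representations give cluster monomials of the cluster algebra $\mathcal A(Q)$. Unless $Q$ is of Dynkin type, cluster monomials do not span $\mathcal A(Q)$, and one has to understand the characters of non-rigid representations.

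For the Kronecker quiver, Caldero and Zelevinsky found that the characters in a homogeneous tube are Chebyshev polynomials in a single element \cite{CZ}. Dupont extended this to all regular components, tame or wild, by means of generalized Chebyshev polynomials \cite{D1}. His theorem reduces the study of regular characters to that of quasi-simple ones. For a wild quiver this is where the difficulty lies, since the general representation of an imaginary Schur root is typically quasi-simple itself.

The character $X_d$ of a general representation of dimension $d$ is called a \emph{generic} character \cite{D2}. Together with the initial variables, generic characters give a basis of $\mathcal A(Q)$, which comes from the dual semicanonical basis \cite{GLS}. On the imaginary ray of an affine quiver they are the powers of one element, and they differ from the characters in a homogeneous tube by the Chebyshev change of basis. Two questions then arise for a wild quiver. Is the sequence $(X_{nd})_{n\geq 0}$ still governed by some recurrence? When does $X_d$ have non-negative coefficients?

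Non-negativity holds for rigid representations \cite{Nak,Qin}. It does not hold in general: Derksen, Weyman and Zelevinsky observed that for the quiver with four parallel arrows and $d=(3,4)$, one of the general quiver Grassmannians is a plane quartic \cite[Example 3.6]{DWZ}. Lorscheid and Weist proved that every integer is the Euler characteristic of a quiver Grassmannian of any given wild quiver \cite{LW}, but they use specially constructed representations. To our knowledge, neither the size nor the signs of the coefficients of $X_{nd}$ were known along a general wild ray.

In this paper, we answer the first question for all acyclic quivers and all dimension vectors. Either $X_{nd}=X_d^n$, or the coefficients reach the size $e^{cn^2}$, which rules out every algebraic differential equation for the generating series. Concerning the second question, we prove that $X_{nd}$ has a negative coefficient for every wild Schur root $d$ and every large even $n$. The restriction on $n$ is necessary. If all arrow multiplicities are even and all coordinates of $d$ are odd, then $X_d$ has non-negative coefficients, however large $d$ is. For the roots to which all others reduce, we show that this is the only exception among large multiples.

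The proofs rest on one construction. Starting from the dimension vector $d+\tau^{-1}d$ of the middle term of an almost split sequence, we write $d=b+a$ with $b$ and $a$ orthogonal, in a way which survives perturbation. General quiver Grassmannians of dimension vector $nb$ are then very large finite sets. Those of a suitable nearby dimension vector have a canonical class which dominates all the other characteristic classes.

The paper is organized as follows. Section \ref{s:background} contains the background and the statements. The splitting is constructed in Section \ref{s:splitting}. We use it in Section \ref{s:growth} to estimate the coefficients and in Section \ref{s:sign} to determine signs. Section \ref{s:even} treats the exceptional parity case.

\section{Background and main results}\label{s:background}

\subsection{Generic cluster characters}
We work over $\C$, and $Q=(Q_0,Q_1)$ is a finite acyclic quiver. The standard basis of $\R^{Q_0}$ is $(\alpha_i)$ and $|v|=\sum_i|v_i|$. The Euler form, the Tits form and the Coxeter transformation $\tau$ are given by
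$$\<v,w\>=\sum_i v_iw_i-\sum_{i\to j}v_iw_j,\qquad q(v)=\<v,v\>,\qquad \<v,w\>=-\<w,\tau v\>.$$
We write $\rep(d)$ for the affine space of representations of dimension $d$, and $\Gr_e(M)$ for the variety of subrepresentations of $M$ of dimension $e$. The \emph{generic character} of dimension $d$, with principal coefficients, is
$$X_d=\sum_e\chi(\Gr_e(M))\prod_{i}y_i^{e_i}u_i^{-\<e,\alpha_i\>-\<\alpha_i,d-e\>}\in\Z[\mathbf u^{\pm1},\mathbf y],$$
where $M\in\rep(d)$ is general. Its coefficients are thus the numbers $\chi(\Gr_e(M))$, and we denote by $\|X_d\|$ the maximum of their absolute values. Setting $y_i=1$ gives the generic variable of \cite{D2}. This does not change the list of coefficients if the exchange matrix of $Q$ is non-singular.

\subsection{General representations}
Let $\hom(v,w)$ and $\ext(v,w)$ be the general values of $\dim\Hom$ and $\dim\Ext^1$ on $\rep(v)\times\rep(w)$. Their difference is $\<v,w\>$. We write $v\hookrightarrow v+w$, or $v+w\twoheadrightarrow w$, if a general representation of dimension $v+w$ has a subrepresentation of dimension $v$. In that case every representation of this dimension has one. A \emph{Schur root} is the dimension vector of a representation with endomorphism ring $\C$. We call a Schur root $d$ \emph{wild} if $q(d)<0$. We shall use the following results.

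\begin{enumerate}
\item[(S1)] \cite[\S3]{Sch2} We have $v\hookrightarrow v+w$ if and only if $\ext(v,w)=0$. Then, for general $M$, the variety $\Gr_v(M)$ is smooth of pure dimension $\<v,w\>$.
\item[(S2)] \cite[Theorem 5.4]{Sch2} We have
$$\ext(v,w)=\max_{x\hookrightarrow v}\,(-\<x,w\>)=\max_{w\twoheadrightarrow x}\,(-\<v,x\>).$$
\item[(S3)] \cite[Theorem 6.1]{Sch2} If $d$ is a Schur root and $d\twoheadrightarrow x$ with $x\neq0,d$, then $\<d,x\>>\<x,d\>$.
\item[(S4)] \cite[Theorem 1]{DSW} Let $\hom(e,f)=\ext(e,f)=0$. A general representation of dimension $e+f$ has finitely many subrepresentations of dimension $e$. Their number is the dimension of the space of semi-invariants of weight $\<e,-\>$ on $\rep(f)$.
\item[(S5)] \cite[\S\S3--4]{DW} Let $\gamma_1,\dots,\gamma_r$ be the distinct dimension vectors of the stable factors of a general semistable representation, for some weight. After reordering them, there are real Schur roots $\epsilon_1,\dots,\epsilon_s$, with $\hom(\epsilon_l,\epsilon_m)=\ext(\epsilon_l,\epsilon_m)=0$ for $l<m$, and integers $0=s_0<\dots<s_r=s$ such that $\gamma_j$ is a positive linear combination of the $\epsilon_l$ with $s_{j-1}<l\leq s_j$.
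\end{enumerate}

By (S2), the function $\ext$ is homogeneous, subadditive and locally Lipschitz in each variable. Hence $\ext$ and $\hom$ extend continuously to pairs of non-negative real vectors, and we use these extensions freely.

\subsection{Reduced roots}
\begin{defi}
A wild Schur root $d$ is \emph{reduced} if there is no real Schur root $\epsilon$ with $\hom(\epsilon,d)=\ext(\epsilon,d)=0$ or $\hom(d,\epsilon)=\ext(d,\epsilon)=0$.
\end{defi}
Taking $\epsilon$ projective shows that a reduced root has positive coordinates.

Suppose that $d$ is not reduced. For every $n$, a general representation $M$ of dimension $nd$ then lies in a perpendicular category of a fixed exceptional representation $E$. This category is equivalent to the category of representations of an acyclic quiver $Q'$ with one vertex less. The equivalence preserves the Euler form, and $M$ corresponds to a general representation $M'$ of dimension $nd'$, where $d'$ is a wild Schur root of $Q'$ \cite[\S2]{Sch1}.

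A subrepresentation $N\subset M$ whose dimension vector comes from $Q'$ lies in the same perpendicular category. Indeed, in the first case $\Hom(E,N)=0$ and $\<E,N\>=0$, and in the second case one argues dually with $M/N$. So the quiver Grassmannians of $M'$ are quiver Grassmannians of $M$.

Iterating, we reach a reduced root $\bar d$ of a quiver $\bar Q$, which we call a \emph{core} of $d$. By construction,
\begin{equation}\label{eq:core}
\text{every coefficient of $X_{n\bar d}$ is a coefficient of $X_{nd}$.}
\end{equation}

\subsection{Main results}
Our first result is a dichotomy for the size of generic characters.

\begin{theorem}\label{t:growth}
Let $Q$ be an acyclic quiver and $d\in\N^{Q_0}$.
\begin{enumerate}
\item If $\ext(d,d)=0$, then $X_{nd}=X_d^n$ for all $n$.
\item Otherwise, $\displaystyle 0<\limsup_{n\to\infty}n^{-2}\log\|X_{nd}\|<\infty$.
\end{enumerate}
\end{theorem}

\begin{corol}\label{c:series}
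The series $\sum_nX_{nd}\,t^n$ is rational if $\ext(d,d)=0$. Otherwise it satisfies no non-trivial algebraic differential equation in $t$ over $\C(\mathbf u,\mathbf y,t)$.
\end{corol}

To state the results on signs, call a dimension vector $d$ \emph{characteristic} if $\<e,d-e\>$ is even for all $e\in\Z^{Q_0}$. By polarization, this means that any two vertices are joined by an even number of arrows and that all the $d_i$ are odd.

\begin{theorem}\label{t:negative}
Let $d$ be a wild Schur root with core $\bar d$. If $n$ is large enough and $n\bar d$ is not characteristic for $\bar Q$, then $X_{nd}$ has a negative coefficient. In particular, this holds for all large even $n$.
\end{theorem}

\begin{theorem}\label{t:even}
If $d$ is characteristic, the quiver Grassmannians of a general representation of dimension $d$ have no odd rational cohomology. In particular, $X_d$ has non-negative coefficients.
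\end{theorem}

Together, the last two theorems give a classification.

\begin{corol}\label{c:classification}
Let $d$ be a reduced wild Schur root. For $n$ large enough, the following are equivalent:
\begin{enumerate}
\item $X_{nd}$ has non-negative coefficients;
\item the general quiver Grassmannians in dimension $nd$ have no odd rational cohomology;
\item all arrow multiplicities of $Q$ are even and all the $nd_i$ are odd.
\end{enumerate}
\end{corol}

\begin{exmp}
Let $Q$ have two vertices and $m\geq3$ parallel arrows. Every $d$ with $q(d)<0$ is a Schur root. It is reduced, since the perpendicular categories are semisimple. Thus, for large $n$, the character $X_{nd}$ has non-negative coefficients if and only if $m$ is even and $n,d_1,d_2$ are odd.
\end{exmp}

These statements have three limitations. The lower bound in Theorem \ref{t:growth} is proved along an arithmetic progression of values of $n$. The thresholds on $n$ are not explicit. When $d$ is not reduced and $n\bar d$ is characteristic, we do not decide whether $X_{nd}$ has a negative coefficient.

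\section{A stable splitting of a wild root}\label{s:splitting}

\subsection{Real dimension vectors}
\begin{lem}\label{l:mono}
Let $v,w,x$ be non-negative real vectors with $\ext(v,w)=0$. Then $\ext(v,x)\leq\ext(v+w,x)$ and $\hom(w,x)\leq\hom(v+w,x)$.
\end{lem}
\begin{proof}
For integral vectors, take a short exact sequence $0\to V'\to V\to V''\to0$ with $V$ general of dimension $v+w$ and $\ddim V'=v$. The inequalities hold because $\Ext^1(V,-)\to\Ext^1(V',-)$ is surjective and $\Hom(V'',-)\to\Hom(V,-)$ is injective. It remains to approximate $(v,w)$ by rational pairs on which $\ext$ vanishes.

Choose a rational pair $(v',w')$ close to $(v,w)$, so that $\eta=\ext(v',w')$ is small. Choose a rational $\varepsilon>0$ such that $\varepsilon$ and $\eta/\varepsilon$ are both small. Let $\iota$ be the sum of the dimension vectors of the indecomposable injectives, so that $\<x,\iota\>=|x|$ for $x\geq0$, and set $w''=w'+\varepsilon\iota$. Let $D$ be a positive integer with $Dv'$ integral, and let $x_0\hookrightarrow Dv'$ maximize $-\<x_0,w''\>$.

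The maximum is non-negative, so $\varepsilon|x_0|\leq-\<x_0,w'\>\leq D\eta$. If $x\hookrightarrow Dv'-x_0$, then $x_0+x\hookrightarrow Dv'$, so $\<x,w''\>\geq0$ by maximality. Hence $\ext(v'-x_0/D,w'')=0$, and this pair is close to $(v,w)$.
\end{proof}

\subsection{The cone of semistable vectors}
For the rest of this section, $d$ is a reduced wild Schur root. We set
$$\theta(v)=\<v,d\>,\qquad \beta=d+\tau^{-1}d,\qquad \CC=\{v\geq0\mid\theta(v)=0,\ \ext(v,d)=0\}.$$
By (S2), $\CC$ is a rational polyhedral cone. Its integral points are the dimension vectors of the $\theta$-semistable representations, that is, those on which $\theta$ vanishes and whose subrepresentations have $\theta\geq0$.

Since $d$ is the dimension vector of a non-injective indecomposable, $\tau^{-1}d$ is non-negative and non-zero. So $\beta$ has positive coordinates. Moreover $\<\beta,x\>=\<d,x\>-\<x,d\>$. By (S3), the cone $\CC$ therefore contains a neighbourhood of $\beta$ in $\ker\theta$.

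\begin{lem}\label{l:cone}
The following statements hold.
\begin{enumerate}
\item For $v,w\in\CC$ we have $\<v,w\>=-\ext(v,w)\leq0$.
\item For $v\in\CC\setminus\{0\}$ we have $\<v,\beta\><0$ and $\<\beta,v\><0$.
\item If $\beta=v+w$ with $v,w\in\CC\setminus\{0\}$, then $\<v,w\><0$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) As $d$ is reduced, $\CC$ contains no real Schur root. Hence, whenever a $\theta$-stable representation exists in some dimension, there are infinitely many non-isomorphic ones. For integral $v,w\in\CC$ we can thus find direct sums of stable representations, of dimensions $v$ and $w$, with no common summand. This gives $\hom(v,w)=0$. The general case follows by continuity.

(2) The linear forms $\<v,-\>$ and $\<-,v\>$ are non-positive on $\CC$. If one of them vanishes at $\beta$, then it vanishes on $\ker\theta$, so $v$ is a multiple of $\tau^{-1}d$ or of $d$. This is impossible since $\theta(d)=q(d)=-\theta(\tau^{-1}d)$ is non-zero.

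(3) Suppose that $\<v,w\>=0$. By (1), the Euler form vanishes on the product of the smallest faces of $\CC$ containing $v$ and $w$. These faces are rational, so we may assume that $v$ and $w$ are rational. Take a positive integer $p$ such that $pv$ and $pw$ are integral. Then $pv\hookrightarrow p\beta$ by (1). Apply (S5) to a general representation of dimension $p\beta$, and write $p\beta=\sum c_j\gamma_j$ with $c_j\geq1$.

If $r=1$, then $v$ and $w$ are positive multiples of $\beta$, contrary to (2). So $r\geq2$. Let $\epsilon=\epsilon_1$ and $\epsilon'=\epsilon_{s_1+1}$ be the first roots of the first two blocks. Lemma \ref{l:mono}, applied to $\gamma_1$ and $\gamma_2$, gives $\ext(\epsilon,d)=\ext(\epsilon',d)=0$. As $\epsilon,\epsilon'\notin\CC$, the numbers $\theta(\epsilon)$ and $\theta(\epsilon')$ are positive. For small $\eta>0$, set
$$v'=c_1\gamma_1-\eta\,\frac{\epsilon}{\theta(\epsilon)},\qquad w'=\sum_{j\geq2}c_j\gamma_j+\eta\,\frac{\epsilon'}{\theta(\epsilon')}.$$
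Then $\ext(v',w')=0$ by subadditivity. The vector $v'+w'$ lies in $\ker\theta$ and is close to $p\beta$, so it lies in $\CC$. Lemma \ref{l:mono} gives $\ext(v',d)=0$, contradicting $\theta(v')=-\eta<0$.
\end{proof}

We now make this stability uniform. Write $m(v,w)=\min(|v|,|w|)$.

\begin{lem}\label{l:margin}
There is $c>0$ with the following property. Let $v,w\geq0$ satisfy $|v+w-\beta|\leq c$ and $\ext(v,w)\leq c\,m(v,w)$. Then $\theta(v)\geq c|v|$ if $|v|\leq|w|$, and $\theta(w)\leq-c|w|$ if $|w|\leq|v|$.
\end{lem}
\begin{proof}
Take counterexamples $(v_j,w_j)$ for $c=1/j$. After passing to a subsequence, they converge to a pair $(v,w)$ with $v+w=\beta$.

Suppose first that $v,w\neq0$. Then $\ext(v,w)=0$ and $\theta(v)\leq0$. By Lemma \ref{l:mono}, $\ext(v,d)=0=\hom(w,d)$. So $\theta(v)=\theta(w)=0$ and $v,w\in\CC$. This contradicts Lemma \ref{l:cone}(3), because $\ext(v,w)=0$ implies $\<v,w\>\geq0$.

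Suppose that $v=0$. A limit $x$ of $v_j/|v_j|$ satisfies $\ext(x,\beta)=0$ and $\theta(x)\leq0$. The form $\theta$ is positive on non-zero projectives. Adding a multiple of a projective dimension vector to $x$, we may assume that $\theta(x)=0$. Then $\beta+\eta x\in\CC$ for small $\eta>0$, so $x\in\CC$ by Lemma \ref{l:mono}. This contradicts Lemma \ref{l:cone}(2).

Finally, suppose that $w=0$. We obtain in the same way $x\neq0$ with $\ext(\beta,x)=0$ and $\theta(x)\geq0$. The injective vector $\iota$ satisfies $\theta(\iota)=-|\tau^{-1}d|<0$, so we may again assume that $\theta(x)=0$. The second inequality of Lemma \ref{l:mono} gives $x\in\CC$, and the same contradiction follows.
\end{proof}

\subsection{The splitting}
\begin{prop}\label{p:split}
There are rational vectors $a,b$ with positive coordinates and a rational number $\kappa>0$ such that
$$a+b=d,\qquad \<b,a\>=0,\qquad q(b)<0,$$
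and such that the following holds. Let $|e-b|\leq\kappa$, $|f-a|\leq\kappa$ and $\<e,f\>\geq0$. If $e=v+w$ with $v,w\geq0$ and $\ext(v,w)\leq\kappa\,m(v,w)$, then
\begin{equation}\label{eq:split}
\<v,f\>\geq\kappa\,m(v,w)\qquad\text{and}\qquad-\<w,f\>-\<e,w\>\geq\kappa|w|.
\end{equation}
\end{prop}
\begin{proof}
Let $c$ be given by Lemma \ref{l:margin}. For a small rational $\sigma>0$, set
$$\beta'=\beta+\sigma d,\qquad\lambda=\frac{\sigma q(d)}{q(\beta')},\qquad b=\lambda\beta',\qquad a=d-b.$$
We have $q(\beta)<0$ by Lemma \ref{l:cone}(2), so $\lambda$ is positive and tends to $0$ with $\sigma$. Moreover $\<b,a\>=\lambda\sigma q(d)-\lambda^2q(\beta')=0$.

We fix $\sigma$ small, and then $\kappa$ small compared with $\lambda$. In this way we can ensure that Lemma \ref{l:margin} applies to $(v/\lambda,w/\lambda)$, that $-\<e,f\>-q(e)\geq-q(b)/2$, and that for all $x$,
$$|\<x,f\>-\theta(x)|\leq\tfrac c4|x|,\qquad|\<e,x\>|\leq\tfrac c4|x|.$$

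If $|w|\leq|v|$, then $\<w,f\>\leq-\frac{3c}4|w|$. Hence $\<v,f\>=\<e,f\>-\<w,f\>\geq\frac{3c}4|w|$ and $-\<w,f\>-\<e,w\>\geq\frac c2|w|$.

If $|v|\leq|w|$, then $\<v,f\>\geq\frac{3c}4|v|$, and
$$-\<w,f\>-\<e,w\>=-\<e,f\>-q(e)+\<v,f\>+\<e,v\>\geq-q(b)/2.$$
In both cases (\ref{eq:split}) holds for $\kappa$ small enough.
\end{proof}

\section{Growth of the coefficients}\label{s:growth}

\subsection{The rank of a determinant}
The \emph{rank} of a polynomial $F(x;x')$ in two sets of variables is the dimension of the span of the polynomials $F(x;-)$. It is the rank of the matrix of coefficients of $F$. So it cannot increase under separate substitutions in $x$ and in $x'$, or on passing to a limit.

\begin{lem}\label{l:howe}
Let $U=U_1\oplus U_2$ with $\dim U_i=r$. For $S\in\operatorname{End}(U)$ and $A_1,A_2\in\operatorname{End}(\C^r)$, consider the determinant on $U\otimes\C^r$
$$F_r(S;A_1,A_2)=\det\big(S\otimes1+D\big),\qquad D=(1_{U_1}\otimes A_1)\oplus(1_{U_2}\otimes A_2).$$
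There is $c>0$ such that $F_r$ has rank at least $e^{cr^2}$ for all large $r$.
\end{lem}
\begin{proof}
Divide by $\det(S)^r$ and replace $S$ by its inverse. This does not change the rank, and it gives the trace of $\Lambda(S\otimes1)\Lambda(D)$ on the exterior algebra $\Lambda(U\otimes\C^r)$. By skew Howe duality \cite{Howe}, the operators $\Lambda(S\otimes1)$ span the commutant $\mathcal A$ of $\GL(\C^r)$. Likewise, the operators $\Lambda(D)$ span the commutant $\mathcal B$ of $\GL(U_1)\times\GL(U_2)$.

The algebra $\mathcal A\cap\mathcal B$ is semisimple, so the trace form is non-degenerate on it. The rank of $F_r$ is therefore at least
$$\dim(\mathcal A\cap\mathcal B)=\sum(c^\nu_{\lambda\mu})^2.$$
Here the $c^\nu_{\lambda\mu}$ are Littlewood-Richardson coefficients, $\lambda$ and $\mu$ fit in an $r\times r$ square, and $\nu$ has at most $r$ rows.

We bound this sum by an argument of Stanley (see \cite{PPY}). Let $k=\lfloor r^2/36\rfloor$. Write $f^\lambda$ for the dimension of the Specht module of shape $\lambda$, and $p(k)=e^{O(r)}$ for the number of partitions of $k$. A random permutation of $k$ letters has a monotone subsequence of length $l$ with probability at most $2\binom kl/l!$, which tends to $0$ for $l>3\sqrt k$. By the Robinson-Schensted correspondence, there is thus $\lambda\vdash k$ with at most $3\sqrt k$ rows and columns and with $(f^\lambda)^2\geq k!/(2p(k))$.

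Every $\nu$ with $c^\nu_{\lambda\lambda}\neq0$ has at most $6\sqrt k\leq r$ rows. We have $\sum_\nu c^\nu_{\lambda\lambda}f^\nu=\binom{2k}k(f^\lambda)^2$ and $\sum_\nu(f^\nu)^2=(2k)!$. The Cauchy-Schwarz inequality gives
$$\sum_\nu(c^\nu_{\lambda\lambda})^2\geq\binom{2k}k\frac1{4p(k)^2}.\qedhere$$
\end{proof}

\subsection{Counting subrepresentations}
\begin{prop}\label{p:count}
Let $d$ be a reduced wild Schur root. There are $n_0\geq1$ and $c>0$ such that $X_{nd}$ has a coefficient at least $e^{cn^2}$ for all large multiples $n$ of $n_0$.
\end{prop}
\begin{proof}
Let $b',a'$ be the vectors $b,a$ of Proposition \ref{p:split} multiplied by a common denominator $p$. By (\ref{eq:split}), we have $\<v,a'\>>0$ for all $v\hookrightarrow b'$ other than $0$ and $b'$. So $\ext(b',a')=0$, and a general $V\in\rep(b')$ is stable for $\<-,a'\>$. In particular, $h=\dim\Ext^1(V,V)=1-q(b')\geq2$.

\emph{Step 1: two extensions of $V$.} Fix a large integer $s$ and a general $Z\in\rep(sa'-b')$. By (S2), $\Ext^1(V,Z)=0$, so $\dim\Hom(V,Z)=h-1$.

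Every non-zero $\phi:V\to Z$ is injective. Otherwise its image would have a dimension vector $w$ with $\<w,a'\><0$, while (S1) would give $\<w,sa'-b'-w\>\geq0$. This is impossible for $s$ large, since $w$ ranges over a finite set.

A class $\xi\in\Ext^1(Z,V)$ defines an extension $Y\in\rep(sa')$ and an exact sequence
$$0\to\C\to\Hom(V,Y)\to\Hom(V,Z)\xrightarrow{\phi\mapsto\xi\phi}\Ext^1(V,V)\to\Ext^1(V,Y)\to0.$$
For fixed $\phi\neq0$, the linear map $\xi\mapsto\xi\phi$ is surjective, because $\phi$ is injective. So the classes $\xi$ which kill some non-zero $\phi$ form a subset of codimension at least $h-(h-2)$. For general $\xi$, the image of $\phi\mapsto\xi\phi$ is thus a hyperplane. By the same surjectivity, this hyperplane is not constant in $\xi$.

We obtain $Y_1,Y_2\in\rep(sa')$ containing $V$, with $\Hom(V,Y_i)\simeq\Ext^1(V,Y_i)\simeq\C$, such that
$$\Ext^1(V,V)\to\Ext^1(V,Y_1)\oplus\Ext^1(V,Y_2)$$
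is surjective. The restrictions $\Ext^1(Y_j,Y_i)\to\Ext^1(V,Y_i)$ are surjective too.

\emph{Step 2: a leading term.} When $\<e,f\>=0$, let $\Delta(V';W')$ be the determinant of
$$\bigoplus_i\Hom(V'_i,W'_i)\to\bigoplus_{i\to j}\Hom(V'_i,W'_j),\qquad\phi\mapsto W'\phi-\phi V',$$
for $V'\in\rep(e)$ and $W'\in\rep(f)$. The kernel and cokernel of this map are $\Hom(V',W')$ and $\Ext^1(V',W')$. Each $\Delta(V';-)$ is a semi-invariant of weight $\<e,-\>$ \cite{Sch1}.

Take $(e,f)=(rb',2rsa')$. Choose cocycles $\eta_1,\eta_2$ for $\Ext^1(V,V)$ which map to generators of the two lines $\Ext^1(V,Y_i)$ and to zero in the other one. Choose cocycles $\zeta_{ij}$ for $\Ext^1(Y_j,Y_i)$ which restrict to these generators. For $r\times r$ matrices $A_i$ and $S_{ij}$, consider the points
$$V'=V^r-\varepsilon\sum_i\eta_i\otimes A_i^{T},\qquad W'=(Y_1^r\oplus Y_2^r)+\varepsilon\sum_{i,j}\zeta_{ij}\otimes S_{ij}.$$
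At $\varepsilon=0$, the kernel and the cokernel are both identified with $(\C^r\oplus\C^r)\otimes\C^r$. The first-order term induces between them the operator $S\otimes1+D$ of Lemma \ref{l:howe}. Hence, for a constant $c_0\neq0$,
$$\Delta(V';W')=c_0\,\varepsilon^{2r^2}F_r(S;A_1,A_2)+O(\varepsilon^{2r^2+1}).$$
So $\Delta$ has rank at least $e^{cr^2}$.

\emph{Step 3.} Let $V_0$ be general of dimension $(2s-1)rb'$. Then $\Delta(V_0;-)\neq0$ on $\rep(2rsa')$, and $\Delta(V'\oplus V_0;W')=\pm\Delta(V';W')\Delta(V_0;W')$. So $\Delta$ has rank at least $e^{cr^2}$ for $(e,f)=(2rsb',2rsa')$ as well. By (S4), a general representation of dimension $2rsp\,d$ has a finite quiver Grassmannian with at least $e^{cr^2}$ points.
\end{proof}

\subsection{Proof of the dichotomy}
Let $\mu(P)$ denote the mean of $\log|P|$ on the compact torus. It is additive on products, and non-negative on non-zero integral Laurent polynomials. For Laurent polynomials with exponents of size $O(n)$ in a fixed number of variables, Mahler's inequalities \cite{Mah} give
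\begin{equation}\label{eq:mahler}
\log\|P\|-O(n)\leq\mu(P)\leq\max\log|P|\leq\log\|P\|+O(\log n).
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:growth}]
If $\ext(v,w)=\ext(w,v)=0$, a general representation of dimension $v+w$ is a direct sum of general representations of dimensions $v$ and $w$. Then $X_{v+w}=X_vX_w$. This proves (1).

Assume that $\ext(d,d)>0$. Real and isotropic Schur roots $v$ satisfy $\ext(v,v)=0$, and $\ext$ vanishes between distinct terms of the canonical decomposition of $d$. So one of these terms is a wild Schur root $d'$, and $X_{nd}=X_{nd'}X_{n(d-d')}$. By (\ref{eq:mahler}), $\log\|X_{nd}\|\geq\log\|X_{nd'}\|-O(n)$. The lower bound follows from (\ref{eq:core}) and Proposition \ref{p:count}.

For the upper bound, the product of ordinary Grassmannians containing $\Gr_e(M)$ has at most $2^{n|d|}$ Schubert cells. Each one is an affine space of dimension $O(n^2)$, in which $\Gr_e(M)$ is defined by equations of degree at most two. Milnor's bound \cite{Mil} shows that each piece has Euler characteristic of absolute value at most $e^{O(n^2)}$.
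\end{proof}

\begin{proof}[Proof of Corollary \ref{c:series}]
Assume that $\ext(d,d)>0$, and consider the infinitely many $n$ with $\|X_{nd}\|\geq e^{cn^2}$. By (\ref{eq:mahler}), for such $n$ we have $|X_{nd}|\geq e^{cn^2/2}$ on the compact torus, outside a set of measure $O(1/n)$. So at almost every point of the torus, this inequality holds for infinitely many $n$.

A non-trivial differential equation would specialize to a non-trivial one at almost every point. But by Maillet's theorem \cite{Mai}, the coefficients of a formal solution of an algebraic differential equation over $\C(t)$ are bounded by $C^{n+1}(n!)^C$ for some $C$.
\end{proof}

\section{Negative coefficients}\label{s:sign}

In this section, $d$ is a reduced wild Schur root and $a,b,\kappa$ are given by Proposition \ref{p:split}. The integer $n$ tends to infinity, and all constants are independent of $n$.

\subsection{Choice of a dimension vector}
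\begin{lem}\label{l:lattice}
For large $n$, every class in $(\Z/2\Z)^{Q_0}$ contains a vector $e=nb+O(\sqrt n)$ such that $\delta=\<e,nd-e\>$ satisfies $\sqrt n\leq\delta\leq C\sqrt n$.
\end{lem}
\begin{proof}
We have $\<nb+g,na-g\>=n\Gamma(g)-q(g)$, where $\Gamma(g)=\<g,a\>-\<b,g\>$. The rational linear form $\Gamma$ is non-zero, since $\Gamma(b)=-q(b)$.

We claim that $q$ does not vanish on $\ker\Gamma$. Otherwise $q=\Gamma\Gamma'$ for a linear form $\Gamma'$, and $\Gamma'(\alpha_i)=1/\Gamma(\alpha_i)$. For $i\neq j$, the rational number $x=\Gamma(\alpha_i)/\Gamma(\alpha_j)$ is then such that $x+x^{-1}=\<\alpha_i,\alpha_j\>+\<\alpha_j,\alpha_i\>$ is a non-positive integer. So $x=-1$. Hence $Q$ has at most two vertices and $q$ is a square, contradicting $q(b)<0$.

Fix $g_1\in2\Z^{Q_0}$ with $\Gamma(g_1)=0$ and $q(g_1)\neq0$. Choose $g_0=O(1)$ such that $nb+g_0$ is integral, lies in the prescribed class, and $\Gamma(g_0)/q(g_1)\geq1$. For $e=nb+g_0+lg_1$ we have $\delta=n\Gamma(g_0)-q(g_0+lg_1)$. As the integer $l$ runs from $0$ to a large constant times $\sqrt n$, the number $\delta/q(g_1)$ moves from at least $n/2$ to at most $-n/2$, by steps of size $O(\sqrt n)$. The lemma follows.
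\end{proof}

Fix such an $e$, set $f=nd-e$, and let $G=\Gr_e(M)$ for a general $M\in\rep(nd)$. For large $n$, Proposition \ref{p:split} applies to $(e/n,f/n)$. It says that if $e=v+w$ with $\ext(v,w)\leq\kappa n\,m(v,w)$, then
\begin{equation}\label{eq:scaled}
\<v,f\>\geq0\qquad\text{and}\qquad-\<w,f\>-\<e,w\>\geq\kappa n|w|.
\end{equation}
In particular, $\ext(e,f)=0$ by (S2). So $G$ is non-empty, smooth and projective, of pure dimension $\delta$.

\subsection{The canonical class}
Let $\mathcal N_i$ and $\mathcal Q_i$ be the tautological subbundle and quotient bundle at the vertex $i$. The bundles $\mathcal N_i^\vee$ are globally generated. Set $h_i=c_1(\mathcal N_i^\vee)=c_1(\mathcal Q_i)$, so that $\sum h_i$ is ample. In the Grothendieck group of $G$, the tangent bundle is
$$\sum_i\mathcal N_i^\vee\otimes\mathcal Q_i-\sum_{i\to l}\mathcal N_i^\vee\otimes\mathcal Q_l.$$
Write $p_j$ for the $j$-th power sum of the Chern roots. The total Chern class of the cotangent bundle $\Omega$ is then
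\begin{equation}\label{eq:chern}
c(\Omega)=\exp\sum_{j\geq1}\frac{\pi_j}j,\qquad\pi_j=\sum_{i\to l}p_j(\mathcal N_i^\vee\otimes\mathcal Q_l)-\sum_ip_j(\mathcal N_i^\vee\otimes\mathcal Q_i).
\end{equation}
In particular, the canonical class is $K=\pi_1=-\sum_i(\<\alpha_i,f\>+\<e,\alpha_i\>)h_i$.

\begin{lem}\label{l:nef}
For large $n$, the class $L=K-\kappa n\sum_ih_i$ is nef.
\end{lem}
\begin{proof}
Let $e=v+w$. The representations of dimension $e$ having a subrepresentation of dimension $v$ form a closed subset of codimension at least $\ext(v,w)$ in $\rep(e)$. Indeed, this subset is the image of the smooth variety of pairs $N'\subset N$, and the differential of the projection has cokernel $\Ext^1(N',N/N')$.

The variety of pairs $N\subset M$ with $\ddim N=e$ has dimension $\dim\rep(nd)+\delta$. It is a vector bundle over a product of Grassmannians, and its fibres map linearly onto $\rep(e)$. So if some $N\in G$ has a subrepresentation of dimension $v$, then $\ext(v,w)\leq\delta\leq\kappa n$, because $M$ is general. Hence (\ref{eq:scaled}) holds for this $v$. Writing $L=\sum_i\sigma(\alpha_i)h_i$ with $\sigma$ linear, we conclude that $\sigma(w)\geq0$ for the dimension vector $w$ of every quotient of every $N\in G$.

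Now pull back to a smooth projective curve mapping to $G$. Each $\mathcal N_i$ is a subbundle of a trivial bundle, so its Harder-Narasimhan slopes are non-positive. Let $w_i(t)$ be the total rank of its factors of slope less than $t$. Then $\deg h_i=\int_{-\infty}^0w_i(t)\,dt$. The arrows of $Q$ preserve the Harder-Narasimhan filtrations, so $w(t)$ is the dimension vector of a quotient of a point of $G$. Therefore $\deg L=\int_{-\infty}^0\sigma(w(t))\,dt\geq0$.
\end{proof}

\subsection{The sign of the Euler characteristic}
\begin{prop}\label{p:sign}
For large $n$, we have $(-1)^\delta\chi(G)>0$.
\end{prop}
\begin{proof}
By Lemma \ref{l:nef}, $K$ is ample. For a class $P$ of degree $m\leq\delta$, set
$$\varphi(P)=\int_GP\,K^{\delta-m}\Big/\int_GK^\delta.$$
We must show that $R=\delta!\,\varphi(c_\delta(\Omega))$ is positive.

\emph{Step 1: positivity.} A product $\prod_is_{\lambda^i}(\mathcal N_i^\vee)$ of Schur classes is represented by an effective cycle, namely the preimage of a general translate of a product of Schubert varieties. Its intersection with nef classes is therefore non-negative. Recall Frobenius' formula $p_\nu=\sum_\lambda\chi^\lambda(\nu)s_\lambda$, where $|\chi^\lambda(\nu)|\leq f^\lambda$ and $p_1^k=\sum f^\lambda s_\lambda$. Since $K-\kappa n\,h_i$ is nef, it follows that every monomial $P$ of degree $m$ in the classes $p_j(\mathcal N_i^\vee)$ satisfies
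\begin{equation}\label{eq:monomial}
|\varphi(P)|\leq(\kappa n)^{-m}.
\end{equation}

\emph{Step 2: reduction to $\pi_2$.} We have $p_j(\mathcal Q_l)=(-1)^{j-1}p_j(\mathcal N_l^\vee)$ for $j\geq1$, and all ranks are $O(n)$. So $\pi_j$ is a linear combination of monomials whose coefficients have absolute values summing to at most $Cn2^j$. Moreover,
$$\pi_2=\sum_iv_i\,p_2(\mathcal N_i^\vee)+\pi_2',$$
where $v_i=O(n)$ and $\pi_2'$ is a quadratic form in the $h_i$ with bounded coefficients. By (\ref{eq:chern}),
$$R=\sum_{(m_j)_{j\geq2}}\frac{\delta!}{(\delta-m)!}\ \varphi\Big(\prod_{j\geq2}\frac{(\pi_j/j)^{m_j}}{m_j!}\Big),\qquad m=\sum_jjm_j\leq\delta.$$
By (\ref{eq:monomial}), each term has absolute value at most $\prod_j\omega_j^{m_j}/m_j!$, where $\omega_j=Cn(2\delta/\kappa n)^j$. As $\delta=O(\sqrt n)$, we have $\omega_2=O(1)$ and $\sum_{j\geq3}\omega_j=o(1)$. So the terms involving some $\pi_j$ with $j\geq3$ contribute $o(1)$. The terms involving $\pi_2'$ contribute $O(\delta^2/n^2)=o(1)$.

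Set $\rho=\lfloor\delta/2\rfloor$, $z_i=\delta^2v_i/2=O(n^2)$ and $z=\sum_iz_i\,p_2(\mathcal N_i^\vee)$. Then $|\varphi(z^m)|\leq C^m$ for a constant $C$. Since $\delta\to\infty$, dominated convergence gives
\begin{equation}\label{eq:R}
R=\sum_{m=0}^\rho\frac{\delta!}{(\delta-2m)!\,\delta^{2m}}\,\frac{\varphi(z^m)}{m!}+o(1)=\sum_{m=0}^\rho\binom\rho m\frac{\varphi(z^m)}{\rho^m}+o(1).
\end{equation}

\emph{Step 3: the last sum is an average of positive numbers.} We use an exchangeability argument, of the kind familiar from the character theory of the infinite symmetric group. Consider pairs $(\gamma,\lambda)$, where $\gamma:\{1,\dots,\delta\}\to Q_0\sqcup\{*\}$ is a map with fibres of sizes $k_i$ and $k_*$, and $\lambda=(\lambda^i)_{i\in Q_0}$ with $\lambda^i\vdash k_i$. Let $S^\lambda$ be the corresponding irreducible unitary representation of $\prod_{i\in Q_0}\operatorname{Sym}(\gamma^{-1}(i))$. Give $(\gamma,\lambda)$ the weight
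$$\varpi(\gamma,\lambda)=(\kappa n)^{\delta-k_*}\,\dim S^\lambda\cdot\varphi\Big(L^{k_*}\prod_is_{\lambda^i}(\mathcal N_i^\vee)\Big).$$
These weights are non-negative by Step 1. Their sum is $1$, as one sees by expanding $K^\delta=(L+\kappa n\sum_ih_i)^\delta$.

For $1\leq l\leq\rho$, define an operator $T_l$ on $S^\lambda$ as follows. If $\gamma(2l-1)=\gamma(2l)=i\in Q_0$, then $T_l$ is $z_i/(\kappa n)^2$ times the transposition $(2l-1,2l)$. Otherwise $T_l=0$. The $T_l$ are commuting Hermitian operators, of norm bounded by a constant $C'$. For distinct $l_1,\dots,l_m$, Frobenius' formula gives
$$\sum_{\gamma,\lambda}\varpi(\gamma,\lambda)\,\frac{\operatorname{tr}(T_{l_1}\cdots T_{l_m})}{\dim S^\lambda}=\varphi(z^m).$$
Indeed, on summing over $\lambda$ and then over $\gamma$, each of the $m$ chosen pairs of positions contributes a factor $z$, and each other position contributes a factor $K$.

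The last sum in (\ref{eq:R}) is therefore a weighted average of normalized traces of $\prod_l(1+T_l/\rho)$. All eigenvalues of this operator are at least $(1-C'/\rho)^\rho$. Hence $R\geq e^{-C'}+o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:negative}]
By (\ref{eq:core}), we may assume that $d$ is reduced. If $nd$ is not characteristic, then $\<e,nd-e\>$ is odd on some class modulo $2$. Choose $e$ in this class by Lemma \ref{l:lattice}. Proposition \ref{p:sign} gives $\chi(\Gr_e(M))<0$.
\end{proof}

\section{Characteristic dimension vectors}\label{s:even}

We use the Fourier transform introduced in this context by Nakajima \cite{Nak}, in the form given for acyclic quivers by Kimura and Qin \cite{KQ}. What we add to their construction is a parity count.

\begin{proof}[Proof of Theorem \ref{t:even}]
All representations of dimension $d$ have a standard injective resolution $0\to M\to I^0\to I^1\to0$ with the same terms $I^0$ and $I^1$. Hence the kernel of a general element of $E=\Hom(I^0,I^1)$ is a general representation of dimension $d$. Let $P$ be the projective representation such that $\Hom(N,I^1)^*\simeq\Hom(P,N)$ naturally in $N$. Then $E^*=\Hom(P,I^0)$.

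For an injective representation $I$, all maps $I_i\to\bigoplus_{i\to j}I_j$ are surjective. Choosing subspaces from the sinks to the sources, we see that $\Gr_e(I)$ is empty or an iterated Grassmann bundle. The same holds in families.

Over $\Gr_e(I^0)$, consider the mutually orthogonal vector bundles
$$A_e=\{(N,z)\in\Gr_e(I^0)\times E\mid z(N)=0\},$$
$$B_e=\{(N,\zeta)\in\Gr_e(I^0)\times E^*\mid\im\zeta\subset N\},$$
with their projections $\pi'_e:A_e\to E$ and $\pi_e:B_e\to E^*$. The fibre of $\pi'_e$ over $z$ is $\Gr_e(\ker z)$. When these varieties are non-empty,
$$\dim A_e-\dim E=\<e,d-e\>,\qquad\dim B_e=\<e,d-e\>+2\<e,\ddim I^1\>.$$
Both numbers are even for every $e$, because $d$ is characteristic.

Stratify $E^*$ by the sets $S_v=\{\zeta\mid\ddim\im\zeta=v\}$. A non-empty $S_v$ is isomorphic to an open subset of $B_v$, so it is smooth and irreducible, of even dimension. The fibre of $\pi_e$ over $\zeta\in S_v$ is $\Gr_{e-v}(I^0/\im\zeta)$. Here $I^0/\im\zeta$ is injective, as the path algebra is hereditary. So the cohomology sheaves of
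$$\mathcal K=R\pi_{e*}\Q[\dim B_e]$$
are constant on each stratum, and they vanish in odd degrees.

By the decomposition theorem \cite{BBD}, $\mathcal K$ is a direct sum of shifts $\mathcal P[j]$ of simple perverse sheaves. The cohomology sheaves of such a summand are locally constant on the strata, so its support is the closure of some $S_v$. It has a non-zero stalk on $S_v$ in degree $-\dim S_v-j$. Therefore $j$ is even.

The Fourier-Sato transform preserves perversity and sends $\mathcal K$ to $R\pi'_{e*}\Q[\dim A_e]$ (see \cite[\S3]{KQ}). The latter is thus a sum of even shifts of perverse sheaves. At a general point $z\in E$, the stalk of a perverse sheaf is concentrated in degree $-\dim E$. So $H^k(\Gr_e(\ker z),\Q)$ vanishes unless $k\equiv\dim A_e-\dim E\equiv0$ modulo $2$.
\end{proof}

\begin{rmq}
Kimura and Qin show that, if Euler characteristics are replaced by total Betti numbers, then the generic character becomes a non-negative combination of elements of their dual canonical basis \cite[\S3.2]{KQ}. By Theorem \ref{t:even}, this replacement changes nothing when $d$ is characteristic. In contrast, Theorem \ref{t:negative} shows that on the ray of every wild Schur root, infinitely many generic characters are not non-negative combinations of Laurent polynomials with non-negative coefficients. They are therefore not non-negative combinations of the elements of any positive basis.
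\end{rmq}

\end{document}
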